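\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{globtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\minH}{\mathbf{H}_\infty}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\NDH}{\mathsf{H}_{\mathrm{NP}}}
\newcommand{\SH}{\mathsf{H}_{\Sigma_2}}
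\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\SExt}{\mathsf{SExt}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\Mrg}{\mathsf{Mrg}}
\newcommand{\Samp}{\mathsf{Samp}}
\newcommand{\Post}{\mathsf{Post}}

\title{Multiplicative and Additive Extractors for Low Entropy\\
Samplable Sources from One Merging Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball, Chattopadhyay, Gurumukhani, Shaltiel and Zhao [BCGSZ, 2026] recently
constructed extractors for samplable sources of low min-entropy. From hardness
for nondeterministic circuits they obtain multiplicative and additive
extractors for min-entropy $n^\alpha$, and a one-bit extractor for min-entropy
$O(\log n)$. From hardness for $\Sigma_2$-circuits they extract almost all the
entropy of sources with polylogarithmic min-entropy.

We give a short proof of all these results, under the same assumptions and for
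the same sources. It rests on one lemma: a short list of strings computed from
the source, one of which has nearly full min-entropy, can be merged into a
single string that is uniform up to multiplicative error. The lemma uses a
standard pseudorandom generator and a seeded correlation breaker. The
multiplicative extractor is a constant-depth tree of such mergers. The proof
needs no polynomial reconstruction, robust condensers, win-win recursion,
multiplicative generators or private-coin protocols.
\end{abstract}

\section{Introduction}

\subsection{Background}

No fixed function extracts a random bit from every source of high min-entropy.
Trevisan and Vadhan \cite{TV00} therefore proposed to consider only sources
that small circuits can generate. We work with the most general version of
their model treated in \cite{BCGSZ26}, which allows postselection
\cite{BDGM23} by a nondeterministic circuit.

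\begin{definition}[Samplable sources with postselection]
The class $\cC_{n,s}$ consists of the distributions
$(\Samp(\rho)\mid\Post(\rho)=1)$ on $\zo^n$. Here $\rho$ is a uniform string,
$\Samp$ is a deterministic circuit, $\Post$ is a nondeterministic circuit that
accepts some $\rho$, and the two have total size at most $s$.
\end{definition}

\begin{definition}[Extractors]
A function $\Ext:\zo^n\to\zo^m$ is a \emph{$(k,\eps)$-extractor} for
$\cC_{n,s}$ if $\Ext(\X)$ is $\eps$-close to uniform whenever $\X\in\cC_{n,s}$
has min-entropy at least $k$. It is a \emph{$(k,\eps)$-multiplicative
extractor} \cite{AASY16,Sha25a} if every such $\X$ satisfies
$\Pr[\Ext(\X)=z]\le e^\eps2^{-m}$ for all $z$.
\end{definition}

\paragraph{Hardness assumptions.}
The assumption $\NDH$ says that for some $\beta>0$, some language in
$\mathsf{E}=\mathsf{DTIME}(2^{O(n)})$ requires nondeterministic circuits of
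size $2^{\beta n}$ at all large input lengths $n$. The assumption $\SH$ says
the same for $\Sigma_2$-circuits, which have gates for a
$\Sigma_2^{\mathrm P}$-complete language. It implies $\NDH$.

\paragraph{Previous work.}
The extractor of \cite{TV00} needs min-entropy close to $n$ and hardness for
$\Sigma_6$-circuits. Later work went in three directions.
\begin{description}
\item[Weaker assumptions:] For min-entropy close to $n$, $\NDH$ suffices
\cite{BDGM23}, even for multiplicative extractors \cite{Sha25a}.
\item[Lower min-entropy:] The threshold dropped to $n^{1-\gamma}$ \cite{BSS25}
and then to $n^\alpha$ \cite{Sha25b}, under hardness for higher levels of the
polynomial hierarchy. Oh and Shaltiel \cite{OS26} extract one bit at
min-entropy $O(\log n)$, without postselection and under an incomparable
assumption.
\item[Both at once:] The four theorems below are due to \cite{BCGSZ26}, and we
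know of no other proof of them. (An earlier report on this problem
\cite{BCGZ26} was retracted.)
\end{description}

\subsection{Our Results}

We reprove the four main theorems of \cite{BCGSZ26}. In each statement $c>1$
and $\alpha,\gamma\in(0,1)$ are arbitrary constants, and $n$ is sufficiently
large. \emph{Explicit} means computable in time $\poly(n)$, where the
polynomial may depend on the constants but not on $k$.

\subsubsection{Standard (Additive) Extractors}

\begin{globtheorem}[one bit for logarithmic min-entropy]\label{thm:one}
Assume $\NDH$. For every constant $\eps>0$ there are a constant $a$ and an
explicit $(a\log n,\eps)$-extractor for $\cC_{n,n^c}$ with one output bit.
\end{globtheorem}

\begin{globtheorem}[many bits for polynomial min-entropy]\label{thm:middle}
Assume $\NDH$. For $n^\alpha\le k\le n$ there is an explicit
$(k,n^{-c})$-extractor for $\cC_{n,n^c}$ with $\lfloor(1-\gamma)k\rfloor$
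output bits.
\end{globtheorem}

\begin{globtheorem}[many bits for polylogarithmic min-entropy]\label{thm:polylog}
Assume $\SH$. For $\log^{10}n\le k\le n$ there is an explicit
$(k,n^{-c})$-extractor for $\cC_{n,n^c}$ with $\lfloor(1-\gamma)k\rfloor$
output bits.
\end{globtheorem}

\subsubsection{Multiplicative Extractors}

\begin{globtheorem}[multiplicative extraction for polynomial min-entropy]\label{thm:mult}
Assume $\NDH$. For $n^\alpha\le k\le n$ there is an explicit
$(k,n^{-c})$-multiplicative extractor for $\cC_{n,n^c}$ with
$\lfloor k^{1/10}\rfloor$ output bits.
\end{globtheorem}

In \cite{BCGSZ26}, Theorems~\ref{thm:middle} and~\ref{thm:mult} come from one
body of machinery, and Theorems~\ref{thm:one} and~\ref{thm:polylog} from
another. Here the merging lemma (Lemma~\ref{lem:merge}) is the core of all
four proofs. Table~\ref{tab:compare} shows what it replaces.

Theorem~\ref{thm:mult} relies on three cited results: the Nisan--Wigderson
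generator, the Goldwasser--Sipser protocol, and an information-theoretic
correlation breaker that is also an ingredient in \cite{BCGSZ26}. We cite no
extractor for samplable sources and use no lemma of \cite{BCGSZ26} without
proof. That paper also has a variant of Theorem~\ref{thm:polylog} with
quasipolynomial running time under $\NDH$, which we do not treat.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{The main steps of the two proofs.}\label{tab:compare}
\smallskip
\begin{tabularx}{\textwidth}{|l|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}p{0.27\textwidth}|}
\hline
Theorems & \cite{BCGSZ26} & This paper\\\hline
\ref{thm:middle}, \ref{thm:mult}
& Two reconstructions of a low-degree extension by list recovery; a two-source
condenser; an extractor for a source and a block source; robust block
condensers; a chopping lemma; a win-win recursion
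& A tree of applications of Lemma~\ref{lem:merge}\\\hline
\ref{thm:one}
& An extractor for high-entropy samplable sources; multiplicative generators; a
two-source non-malleable extractor; a private-coin protocol and its collapse;
grouping and majority
& Lemma~\ref{lem:merge}; grouping and majority\\\hline
\ref{thm:polylog}
& The correlation breaker built for Theorem~\ref{thm:one}, extended to many
rows; a second protocol; relativized multiplicative generators; lightest bin
& Lemma~\ref{lem:merge}; one $\Sigma_2$ test; lightest bin\\\hline
\end{tabularx}
\end{table}

\section{Overview of the Techniques}

\subsection{Proof Overview for Multiplicative Extractors}

A correlation breaker $\CB(x,u,i)$ is a seeded extractor with an extra input
$i$, the \emph{tag}. We call its seed $u$ a \emph{key}, and keep the word
\emph{seed} for the input of the generator $G$. For a fixed source $\X$ almost
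every key is good: its output is nearly uniform, even given the outputs under
a few arbitrary keys with other tags. So the XOR of a few outputs is nearly
uniform as soon as one of the keys is good.

Using every output of $G$ as a key gives polynomially many functions of $\X$,
called \emph{rows}, and most of them have nearly full min-entropy. We want to
end up with a single row.

\paragraph{Merging a few rows.}
Take $k^{\Omega(1)}$ short rows, one of which has nearly full min-entropy. Cut
each row into seeds, expand each seed into a key with $G$, and XOR the outputs
of $\CB$ on $\X$ under all these keys. Fixing the rows fixes the keys and costs
$\X$ little entropy. It remains to show that the good row supplies a good key.

We compare with uniform keys in two ways. The first seed of the good row
controls the typical contribution to an output probability, up to a factor
$1+1/\poly(n)$. A large contribution requires \emph{all} seeds of the good row
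to be bad, and this is exponentially unlikely. Together these give
multiplicative error for a long output, although $G$ has only
inverse-polynomial additive error.

\paragraph{Merging all rows.}
The merged row is again an efficient function of $\X$, so we can merge again
with a stronger generator. Each round divides the number of rows by
$k^{\Omega(1)}$. For $k\ge n^\alpha$ a constant number of rounds leaves one row.

\paragraph{Origin of the ideas.}
Feeding a generator's output to a non-malleable extractor, while a prover
supplies the other outputs of the generator, is due to Ball, Dachman-Soled and
Loss \cite{BDL22,BD25}. The local correlation breaker that \cite{BCGSZ26} build
in this way is the closest predecessor of our merging lemma. Under $\NDH$ its
error is additive. We also take from \cite{BCGSZ26} the initial list of rows
and the device of counting a sum of maxima. Merging by an XOR of correlation
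breakers goes back to Cohen \cite{Coh15}. Shrinking a somewhere-random source in
constantly many rounds follows \cite{Rao06,BRSW06}, where each round consumes a
fresh source or block. A constant number of increasing hardness levels is also
used in \cite{Sha25b,BCGSZ26}. Our contributions are the two-part estimate
above, and the observation that the resulting merger composes with itself and
so makes condensing unnecessary.

\subsection{Proof Overview for Additive Extractors}

Theorem~\ref{thm:middle} follows from Theorem~\ref{thm:mult} by Shaltiel's
method for lengthening the output \cite{Sha08}. At lower min-entropy the tree
would be too deep, and we keep the outer structure of \cite{BCGSZ26}. For
Theorem~\ref{thm:one} we merge groups of constantly many rows and take a
majority, as in \cite{Vio14,CZ19,BDT17}. For Theorem~\ref{thm:polylog} we choose
$O(\log n)$ rows by Feige's lightest bin rule \cite{Fei99,Li13} and merge them.
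The choice is analyzed by inclusion--exclusion, an approach mentioned in
\cite{BCGSZ26}. We count a row only when its seed is good, and this is why an
ordinary generator suffices.

\subsection{Organization}

Section~\ref{sec:prelim} states the results that we cite. Part~\ref{part:mult}
proves the merging lemma and Theorem~\ref{thm:mult}. Part~\ref{part:add} proves
the other three theorems.

\section{AI Use Statement}

This paper, including its proofs, was written by an AI system.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We use base-$2$ logarithms and boldface for random variables, and $\U_m$ is
uniform on $\zo^m$. Closeness refers to statistical distance. The min-entropy
of $\X$ is $\minH(\X)=-\log\max_x\Pr[\X=x]$. Conditioning on an event of
probability $p$ lowers it by at most $\log(1/p)$. For a tuple $z$, we write
$z_{-g}$ for $z$ without its entry $g$. Circuit size counts input and witness
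bits.

A distribution on $\zo^m$ is \emph{$\eps$-capped} if no point has probability
above $(1+\eps)2^{-m}$. It is then $\eps$-close to uniform, its prefixes are
$\eps$-capped, and for $\eps\le1$ its min-entropy is at least $m-1$.

\subsection{Pseudorandom generators and approximate counting}

\begin{theorem}[\cite{NW94,IW97,KvM02,SU06,KvMS12}]\label{thm:prg}
Assume $\NDH$. For every constant $b$ there are a constant $a$ and a
$\poly(n)$-time function $G:\zo^\ell\to\zo^n$, with
$\log n\le\ell\le a\log n$, such that every nondeterministic circuit $T$ of
size at most $n^b$ satisfies
\[
 \Bigl|\Pr_{\sigma}[T(\sigma,G(\sigma))=1]-\Pr_{\sigma,u}[T(\sigma,u)=1]\Bigr|\le n^{-b}
\]
for uniform $\sigma\in\zo^\ell$ and $u\in\zo^n$. Under $\SH$ the same holds for
$\Sigma_2$-circuits.
\end{theorem}

We call $b$ the \emph{strength} of $G$. This is the Nisan--Wigderson generator,
whose analysis allows the test to see the seed \cite{KvMS12}. It is used in
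this form in \cite{AASY16,BDL22}.

\begin{theorem}[Approximate counting]\label{thm:count}
Let $A(y,\rho)$ be a nondeterministic circuit of size $S$, let $N(y)$ be the
number of $\rho$ with $A(y,\rho)=1$, and let $0<\eps\le1$.
\begin{enumerate}
\item \textup{\cite{GS86}} There is a nondeterministic circuit of size
$\poly(S/\eps)$ that, given $y$ and an integer $1\le\tau\le2^S$, accepts if
$N(y)\ge\tau$ and rejects if $N(y)<\tau/(1+\eps)$.
\item \textup{\cite{Sto85}} There is a circuit with $\mathsf{SAT}$ gates of
size $\poly(S/\eps)$ that, on every $y$, outputs a number between
$(1-\eps)N(y)$ and $(1+\eps)N(y)$.
\end{enumerate}
\end{theorem}

These are the usual nonuniform versions, with the coins fixed after
amplification. The second item is needed only for Theorem~\ref{thm:polylog}.

\subsection{Correlation breakers, seeded extractors and dispersers}

\begin{theorem}[Correlation breaker with advice \cite{Li23,CL22}]\label{thm:cb}
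There is a constant $C_0$ such that for all large $n$ and all positive integers
$t$, $\lambda\ge\log n$ and $m\le\lambda$ with $C_0t^3\lambda\le n$, there is a
function $\CB:\zo^n\times\zo^n\times\zo^\lambda\to\zo^m$, computable in time
$n^{C_0}$, with the following property. Let $\minH(\X)\ge C_0t^3\lambda$, let
$I\subseteq\zo^\lambda$ be a set of at most $t$ tags, and let $g\in I$. Let the
tuple of keys $(\bK_i)_{i\in I}$ be independent of $\X$, with $\bK_g$ uniform,
and put $\ZZ_i=\CB(\X,\bK_i,i)$. Then $(\ZZ_g,\ZZ_{-g},\bK_g)$ is
$2^{-9\lambda}$-close to $(\U_m,\ZZ_{-g},\bK_g)$, where $\U_m$ is independent
of the rest.
\end{theorem}

This is a special case of Li's strong $t$-affine correlation breaker, restated
in \cite[Theorem~2.25]{LZ24}. With $\lambda$-bit tags, that construction has
error $O(t\eps)$, min-entropy $O(t\lambda+tm+t^2\log(n/\eps))$ and key length
$O(t\lambda+tm+t\log^3(t+1)\log(n/\eps))$. We take $\eps=2^{-11\lambda}$ and
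pad the key to $n$ bits. We refer to $(t,\lambda,m)$ as the parameters of
$\CB$, and put $C_1=C_0+5$.

The last two results are used only in Part~\ref{part:add}.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
For every constant $\gamma\in(0,1)$, all $k\le n$ and all $\eps>0$, there is a
polynomial-time function
$\SExt:\zo^n\times\zo^d\to\zo^{\lfloor(1-\gamma)k\rfloor}$ with
$d=O(\log(n/\eps))$, such that $\SExt(\X,\U_d)$ is $\eps$-close to uniform
whenever $\minH(\X)\ge k$.
\end{theorem}

\begin{theorem}[Zuckerman's disperser \cite{Zuc07}, as used in \cite{BDT17}]\label{thm:disp}
For every constant $\eta>0$ there is a constant $D$ such that, given a large
power of two $R$, one can compute in time $\poly(R)$ a map
$\Gamma:[M]\times[D]\to[R]$ with $R\le M\le\poly(R)$ and the following
property. For every $B\subseteq[R]$ of size at most $R^{1-\eta}$, at most
$M^{1/4}$ indices $i$ have $\Gamma(i,j)\in B$ for all $j$.
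\end{theorem}

\part{Multiplicative Extractors}\label{part:mult}

\section{Preparations}

\subsection{Most keys are good}

\begin{lemma}\label{lem:keys}
Let $\CB$ have parameters $(t,\lambda,m)$ and let $\minH(\X)\ge C_1t^3\lambda$.
Fix a set $E\subseteq\zo^n$, a set $I$ of at most $t$ tags, and $g\in I$. For
all but a $2^{-4\lambda}$ fraction of keys $u_g$, and for every choice of the
other keys $u_{-g}$, the outputs $\ZZ_i=\CB(\X,u_i,i)$, $i\in I$, satisfy
\begin{equation}\label{eq:keys}
 \sum_{z\in(\zo^m)^I}\Bigl|\Pr[\X\in E,\ \ZZ=z]
   -2^{-m}\Pr[\X\in E,\ \ZZ_{-g}=z_{-g}]\Bigr|\le2^{-4\lambda}.
\end{equation}
In particular, for every $z^*\in\zo^m$,
\begin{equation}\label{eq:xor}
 \Pr\Bigl[\X\in E,\ \bigoplus_{i\in I}\ZZ_i=z^*\Bigr]\le2^{-m}\Pr[\X\in E]+2^{-4\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
The sum in \eqref{eq:keys} is at most $2\Pr[\X\in E]$, so we may assume that
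$\Pr[\X\in E]\ge2^{-5\lambda}$. Then $(\X\mid\X\in E)$ has min-entropy at least
$C_0t^3\lambda$. For each $u_g$, choose $u_{-g}$ to maximize the sum. By
Theorem~\ref{thm:cb}, this maximum has expectation at most
$2\cdot2^{-9\lambda}\le2^{-8\lambda}$ over a uniform $u_g$. Markov's inequality
gives \eqref{eq:keys}. To get \eqref{eq:xor}, sum over the tuples $z$ whose XOR
is $z^*$. Each value of $z_{-g}$ occurs in exactly one of them.
\end{proof}

\subsection{Counting a sum of maxima}

The next lemma and the idea of its proof are from \cite{BCGSZ26}.

\begin{lemma}\label{lem:summax}
Let $\X\in\cC_{n,S}$, let $A$ be a deterministic circuit of size $S$, and put
\[
 f(y)=\sum_w\max_v\Pr[A(y,w,v,\X)=1].
\]
For all $\theta>0$ and $0<\eps\le1$ there is a nondeterministic circuit of size
$\poly(S/\eps)$ that accepts $y$ if $f(y)\ge\theta$ and rejects $y$ if
$f(y)<\theta/(1+\eps)$. The size bound does not depend on $\theta$.
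\end{lemma}

\begin{proof}
Let $N$ be the number of $\rho$ that $\Post$ accepts. Then
$Nf(y)=\sum_wM(y,w)$, where $M(y,w)\le2^S$ is the maximum over $v$ of the number
of $\rho$ with $\Post(\rho)=1$ and $A(y,w,v,\Samp(\rho))=1$. Guess $v$ and apply
Theorem~\ref{thm:count}(1). This gives a nondeterministic circuit on inputs
$(y,w,\tau)$, $\tau\in[2^S]$, that accepts when $\tau\le M(y,w)$ and rejects
when $\tau>(1+\eps/3)M(y,w)$. For each $y$, the number of accepted pairs
$(w,\tau)$ therefore lies between the integer $Nf(y)$ and $(1+\eps/3)Nf(y)$.
Apply Theorem~\ref{thm:count}(1) to this number, with the hardwired threshold
$\lceil N\theta\rceil$, and use $(1+\eps/3)^2\le1+\eps$. If the threshold
exceeds the total number of pairs, the circuit simply rejects.
\end{proof}

\subsection{A list of rows}

\begin{lemma}\label{lem:rows}
Assume $\NDH$, fix a constant $c$, and let $L$ be an integer with
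$\log n\le L\le n/C_1$. There are a power of two $R$ with $n\le R\le\poly(n)$
and functions $h_1,\dots,h_R:\zo^n\to\zo^L$, computable in total time
$\poly(n)$, with the following property. If $\X\in\cC_{n,n^c}$ has
$\minH(\X)\ge C_1L$, then all but $R/n$ indices $i$ are \emph{good}, meaning
that $\minH(h_i(\X))\ge L-2$. Neither $R$ nor the time bound depends on $L$.
\end{lemma}

\begin{proof}
Let $\CB$ have parameters $(1,L,L)$ and put $f(u)=\max_z\Pr[\CB(\X,u,0)=z]$.
Lemma~\ref{lem:summax} gives a nondeterministic circuit that accepts $u$ if
$f(u)\ge4\cdot2^{-L}$ and rejects if $f(u)<2\cdot2^{-L}$. Its size is at most
$n^b$ for a constant $b\ge2$ that depends only on $c$. By
Lemma~\ref{lem:keys} with $E=\zo^n$, it accepts at most a $2^{-4L}$ fraction of
keys. If $G$ has strength $b$, the circuit accepts $G(\sigma)$ for at most a
fraction $2^{-4L}+n^{-b}\le1/n$ of seeds $\sigma$. Take the $R=2^\ell$
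functions $h_\sigma(x)=\CB(x,G(\sigma),0)$.
\end{proof}

\section{The merging lemma}

\begin{lemma}[Merging]\label{lem:merge}
Assume $\NDH$. For every constant integer $b\ge1$ there is a constant $C$ such
that the following holds for all large $n$ and $s=n^b$. Let $t,L,m$ be positive
integers, and suppose that
\[
 L\ge C(m+\log n)\qquad\text{and}\qquad C(tL)^4/\log^3n\le k\le n.
\]
Then there is a function $\Mrg:[s]\times\zo^L\times\zo^n\to\zo^m$, computable
in time $n^C$, with the following property. Let $\X\in\cC_{n,s}$ have
$\minH(\X)\ge k$. Let $I\subseteq[s]$ have at most $t$ elements, and let
$y_i:\zo^n\to\zo^L$, $i\in I$, be circuits of size at most $s$. If
$\minH(y_g(\X))\ge L-\log s$ for some $g\in I$, then
\[
 \ZZ=\bigoplus_{i\in I}\Mrg\bigl(i,y_i(\X),\X\bigr)\quad\text{is $(1/s)$-capped.}
\]
\end{lemma}

\subsection{Construction}

Put $\delta=1/(40s^2)$. Let $G:\zo^\ell\to\zo^n$ be the generator of
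Theorem~\ref{thm:prg}, with $\log n\le\ell\le a\log n$, and strong enough to
fool the tests below with error $\delta$. Put $q=\lfloor L/\ell\rfloor$ and
$\lambda=tL$, and let $\CB$ have parameters $(tq,\lambda,m)$. For $v\in\zo^L$,
let $v^{(1)},\dots,v^{(q)}$ be its first $q$ disjoint blocks of $\ell$ bits.
Define
\[
 \boxed{\ \Mrg(i,v,x)=\bigoplus_{j=1}^{q}\CB\bigl(x,\ G(v^{(j)}),\ (i,j)\bigr).\ }
\]
We have $L/a-\log n\le q\log n\le L$. Hence, if $C$ is large in terms of $a$
and $b$, the tags $(i,j)$ fit in $\lambda$ bits and
\begin{equation}\label{eq:params}
 k\ge C_1(tq)^3\lambda,\qquad 2^{-2\lambda}\le\delta,\qquad n^{q}\ge2^{m+1}s^2.
\end{equation}
We also take $C$ large enough to bound the running time.

\subsection{Analysis of the construction}

Fix $z\in\zo^m$ and let $\W=(y_i(\X))_{i\in I}$. For $v\in\zo^L$ put
\[
 P(v)=2^L\Pr[\W_g=v],\qquad F(v)=2^{L+m}\Pr[\W_g=v,\ \ZZ=z].
\]
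From now on, probabilities and expectations over $v\in\zo^L$ and $u\in\zo^n$
refer to the \emph{uniform} distribution. We have $\E_vP(v)=1$, $P(v)\le s$ and
$F(v)\le2^ms$. Since $\E_vF(v)=2^m\Pr[\ZZ=z]$, our goal is to show that
$\E_vF(v)\le1+1/s$.

\paragraph{An upper bound that does not evaluate $G$.}
For a table of keys $\bar u=(\bar u_{i,j})_{i\in I,\,j\in[q]}$, write
$\ZZ_{\bar u}=\bigoplus_{i,j}\CB(\X,\bar u_{i,j},(i,j))$. For $j\in[q]$ define
\[
 f_j(v,u)=2^{L+m}\sum_{w:\,w_g=v}\ \max_{\bar u:\,\bar u_{g,j}=u}\
   \Pr[\W=w,\ \ZZ_{\bar u}=z].
\]
On the event $\W=w$ the construction uses one fixed table, whose entry $(g,j)$
is $G(w_g^{(j)})$. Therefore
\begin{equation}\label{eq:dom}
 F(v)\le f_j\bigl(v,G(v^{(j)})\bigr)\qquad\text{for all $v$ and $j$.}
\end{equation}

Next we bound $f_j$ for a uniform key. For each pair $(w,j)$, apply
\eqref{eq:xor} to the event $\W=w$, the tags $I\times[q]$ and the distinguished
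tag $(g,j)$. There are at most $2^{2\lambda}$ pairs, so at most a fraction
$2^{-2\lambda}\le\delta$ of keys is excluded. The sum defining $f_j$ has at
most $2^{\lambda-L}$ terms, so the additive errors contribute at most
$2^{L+m}2^{\lambda-L}2^{-4\lambda}\le\delta$. Thus all but a $\delta$ fraction
of keys $u$ satisfy
\begin{equation}\label{eq:good}
 f_j(v,u)\le P(v)+\delta\qquad\text{for all $v$ and $j$.}
\end{equation}

\paragraph{The tests.}
Up to the factor $2^{L+m}$, the function $(j,v,u)\mapsto f_j(v,u)$ has the form
required by Lemma~\ref{lem:summax}. The predicate checks that $w_g=v$ and
$\bar u_{g,j}=u$, and evaluates at most $n$ circuits $y_i$ and at most $n$
copies of $\CB$. We use that lemma only with $\eps\ge1/(8s)$. So all our tests
have size $s^{O(1)}$ with an absolute constant in the exponent, whatever the
values of $\ell,t,L,m$. This lets us fix the strength of $G$ first, and then
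$a$ and $C$.

\begin{claim}[Large values are rare]\label{clm:tail}
$\Pr_v[F(v)\ge4s]\le n^{-q}$.
\end{claim}

\begin{proof}
Let $T(u)$ guess $j$ and $v$, and run the circuit of Lemma~\ref{lem:summax}
that accepts if $f_j(v,u)\ge4s$ and rejects if $f_j(v,u)<2s$. Since
$P(v)\le s$, the test $T$ rejects every key satisfying \eqref{eq:good}. So it
accepts $G(\sigma)$ for at most a fraction $2\delta\le1/n$ of seeds $\sigma$.
If $F(v)\ge4s$, then by \eqref{eq:dom} it accepts $G(v^{(j)})$ for every $j$.
The $q$ blocks of a uniform $v$ are independent uniform seeds, and the claim
follows.
\end{proof}

\begin{claim}[The truncated mean]\label{clm:bulk}
$\E_v\min\{F(v),4s\}\le1+1/(2s)$.
\end{claim}

\begin{proof}
Put $\eps=1/(8s)$ and let $\theta>0$. Take the circuit of
Lemma~\ref{lem:summax} that accepts $(v,u)$ if $f_1(v,u)\ge\theta$ and rejects
if $(1+\eps)f_1(v,u)<\theta$. Once the bits of $v$ outside $v^{(1)}$ are fixed,
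it is a test on a seed and a key, so $G$ fools it. Averaging over those bits
and using \eqref{eq:dom}, we get
\[
 \Pr_v[F(v)\ge\theta]\le\Pr_v\bigl[f_1(v,G(v^{(1)}))\ge\theta\bigr]
 \le\Pr_{v,u}[(1+\eps)f_1(v,u)\ge\theta]+\delta.
\]
Integrate over $0<\theta\le4s$, and then apply \eqref{eq:good}:
\begin{align*}
 \E_v\min\{F(v),4s\}
 &\le\E_{v,u}\min\{(1+\eps)f_1(v,u),4s\}+4s\delta\\
 &\le(1+\eps)(1+\delta)+8s\delta\ \le\ 1+\frac1{2s}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
By the two claims, the bound $F\le2^ms$, and \eqref{eq:params},
\[
 2^m\Pr[\ZZ=z]=\E_vF(v)\le1+\frac1{2s}+2^ms\cdot n^{-q}\le1+\frac1s.\qedhere
\]
\end{proof}

\section{Proof of the multiplicative extractor theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
\textbf{Construction.}
Put $t=L_0=\lfloor k^{1/9}\rfloor$. The rows of level $0$ are the functions
$h_1,\dots,h_R$ of Lemma~\ref{lem:rows}, with length $L_0$. Since
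$t\ge n^{\alpha/10}$, there is a constant $r$, independent of $k$, with
$t^r\ge R$. For $j=1,\dots,r$ we build level $j$ as follows.
\begin{enumerate}
\item Choose a constant integer $b\ge c$ such that the rows of level $j-1$ have
circuits of size $n^b$. Let $C$ be the constant of Lemma~\ref{lem:merge} for
this $b$, and put $L_j=\lfloor L_{j-1}/(2C)\rfloor$.
\item Take $\Mrg$ from that lemma, for $t$ rows of length $L_{j-1}$ and output
length $L_j$.
\item Split level $j-1$ into as few groups of at most $t$ rows as possible.
Each group $y_1,y_2,\dots$ gives the row
$x\mapsto\bigoplus_i\Mrg(i,y_i(x),x)$ of level $j$.
\end{enumerate}
Level $r$ has a single row, and $\Ext$ outputs its first
$\lfloor k^{1/10}\rfloor$ bits.

\medskip\noindent\textbf{Analysis.}
There are constantly many levels, so $\Ext$ is explicit and every $L_j$ is
$\Theta(k^{1/9})$. The conditions of Lemma~\ref{lem:merge} hold at each level,
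because $L_{j-1}\ge2CL_j\ge C(L_j+\log n)$ and
$C(tL_{j-1})^4\le Ck^{8/9}\le k$.

Let $\X\in\cC_{n,n^c}$ have min-entropy at least $k$. By Lemma~\ref{lem:rows},
some row of level $0$ has min-entropy at least $L_0-2$ on $\X$. Suppose that a
row of level $j-1$ has min-entropy at least $L_{j-1}-2$. By
Lemma~\ref{lem:merge}, its group gives an $n^{-c}$-capped row of level $j$, and
this row has min-entropy at least $L_j-1$. By induction the last row is
$n^{-c}$-capped, and so is its prefix $\Ext(\X)$. Finally,
$1+n^{-c}\le e^{n^{-c}}$.
\end{proof}

\part{Additive Extractors}\label{part:add}

\section{Extracting almost all the entropy}

The following transformation is due to Shaltiel \cite{Sha08,Sha25b}. We include
its proof.

\begin{lemma}\label{lem:amp}
For all constants $c>1$ and $\gamma\in(0,1)$ there is a constant $b$ such that
the following holds for $\log^2n\le k\le n$. An explicit
$(\gamma k/2,n^{-b})$-extractor for $\cC_{n,n^b}$ with at least $b\log n$
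output bits yields an explicit $(k,n^{-c})$-extractor for $\cC_{n,n^c}$ with
$\lfloor(1-\gamma)k\rfloor$ output bits.
\end{lemma}

\begin{proof}
Take $\SExt$ from Theorem~\ref{thm:guv}, with error $n^{-c}/2$ and seed length
$d=O(\log n)$. Let $\Ext_0$ be the given extractor, truncated to $d$ bits, and
put $\Ext(x)=\SExt(x,\Ext_0(x))$.

Let $\X\in\cC_{n,n^c}$ have min-entropy at least $k$, and put
$p_{y,z}=\Pr[\SExt(\X,y)=z]$. If $p_{y,z}\ge2^{-(1-\gamma/2)k}$, then
$(\X\mid\SExt(\X,y)=z)$ has min-entropy at least $\gamma k/2$, and for large
$b$ it lies in $\cC_{n,n^b}$. Hence, whether $p_{y,z}$ is this large or not,
\[
 \bigl|\Pr[\Ext_0(\X)=y,\ \SExt(\X,y)=z]-2^{-d}p_{y,z}\bigr|
 \le n^{-b}p_{y,z}+2^{-(1-\gamma/2)k}.
\]
The sum over all $y$ and $z$ is at most $2^d(n^{-b}+2^{-\gamma k/2})$, which is
at most $n^{-c}$ for large $b$. So $\Ext(\X)$ is $(n^{-c}/2)$-close to
$\SExt(\X,\U_d)$, and thus $n^{-c}$-close to uniform.
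\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Apply Theorem~\ref{thm:mult} with $b$ in place of $c$, at min-entropy
$n^{\alpha/2}\le\gamma k/2$. The output of that construction is
$n^{-b}$-capped and has $n^{\Omega(1)}$ bits, so Lemma~\ref{lem:amp} applies.
\end{proof}

\section{One-bit extraction from logarithmic entropy}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix an integer $\tau$ with the following property: if the first $\tau$ moments
of a bounded random variable are within $1/\tau$ of the standard Gaussian
moments, then its distribution function is everywhere within $\eps/2$ of the
Gaussian one. Such a $\tau$ exists by the method of moments. Otherwise the
counterexamples for $\tau=1,2,\dots$ would converge to the Gaussian in every
moment, and so their distribution functions would converge uniformly.

\medskip\noindent\textbf{Construction.}
Let $R$ be as in Lemma~\ref{lem:rows}, and choose a constant $\eta>0$ with
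$R/n\le R^{1-\eta}$. Take $\Gamma:[M]\times[D]\to[R]$ from
Theorem~\ref{thm:disp}. Choose $b\ge c$ so that $s=n^b$ is at least $nM^\tau$
and bounds the circuit size of the rows $h_i$. None of these choices depends on
the row length. Let $C$ be the constant of Lemma~\ref{lem:merge} for $b$, and
use rows of length $L=\lceil C(1+\log n)\rceil$. Take $\Mrg$ with $t=\tau D$
and $m=1$. Both lemmas then need only min-entropy $O(\log n)$. Regard
$[M]\times[D]$ as a subset of $[s]$, and put
\[
 \beta_i(x)=\bigoplus_{j=1}^{D}\Mrg\bigl((i,j),\,h_{\Gamma(i,j)}(x),\,x\bigr),
 \qquad i\in[M].
\]
The extractor outputs $1$ if $\sum_i(-1)^{\beta_i(x)}<0$, and $0$ otherwise.

\medskip\noindent\textbf{Analysis.}
Fix the source $\X$. Let $Q$ be the set of $i\in[M]$ such that some
$\Gamma(i,j)$ is a good index. Then $|Q|\ge M-M^{1/4}$. For a nonempty
$J\subseteq Q$ with $|J|\le\tau$, the bit $\bigoplus_{i\in J}\beta_i(\X)$ is
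the merge of at most $t$ rows with distinct tags, and one of these rows is
good. By Lemma~\ref{lem:merge},
\[
 \Bigl|\E\prod_{i\in J}(-1)^{\beta_i(\X)}\Bigr|\le1/s.
\]
Put $\bS=|Q|^{-1/2}\sum_{i\in Q}(-1)^{\beta_i(\X)}$. Expanding its powers shows
that its first $\tau$ moments are within $M^\tau/s\le1/n$ of those of a
normalized sum of $|Q|$ independent signs. The latter tend to the Gaussian
moments, so our choice of $\tau$ applies to $\bS$ for large $n$. The indices
outside $Q$ shift the normalized sum by at most $M^{1/4}|Q|^{-1/2}=o(1)$. Hence
the output is $1$ with probability within $\eps/2+o(1)\le\eps$ of $1/2$.
\end{proof}

\section{Extraction from polylogarithmic entropy}

By Lemma~\ref{lem:amp}, Theorem~\ref{thm:polylog} follows from the next
statement, used with $b$ in place of $c$.

\begin{theorem}\label{thm:short}
Assume $\SH$. For every constant $c>1$ there are a constant $K$ and an explicit
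$(K\log^9n,\,n^{-c})$-extractor for $\cC_{n,n^c}$ with $m=\lceil c\log n\rceil$
output bits.
\end{theorem}

\subsection{The extractor construction}

Take the rows $h_1,\dots,h_R$ of Lemma~\ref{lem:rows}, with length
$L=\lceil\log^2n\rceil$. Put $\eps=n^{-c}/3$, and let $\mu=\Theta(\log n)$ be
the least power of two with $3Re^{-\mu/2}\le\eps$. Set
\[
 p=\mu/R,\qquad t=4\mu,\qquad\lambda=\lceil\log^3n\rceil,\qquad\eta=2^{-4\lambda}.
\]
Let $\delta\ge1/\poly(n)$ be the largest power of two with
$10t\delta\le e^{-2\mu}$. Let $\CB$ have parameters $(t,\lambda,\log(1/p))$. We
call its $1/p$ possible outputs \emph{bins}. Let $G:\zo^\ell\to\zo^n$ be a
generator for $\Sigma_2$-circuits that fools the test below with error
$\delta$. Write $\sigma_i(x)$ for the first $\ell$ bits of $h_i(x)$. On input
$x$, the extractor does the following.
\begin{enumerate}
\item Place each $i\in[R]$ in the bin $\CB(x,G(\sigma_i(x)),i)$.
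\item Choose the first bin among those with the fewest indices. It holds at
most $\mu$ indices $i_1<i_2<\cdots$. For $j\in[\mu]$ put $y_j(x)=h_{i_j}(x)$,
or $y_j(x)=0^L$ if the bin has fewer than $j$ indices.
\item Output $\bigoplus_{j=1}^\mu\Mrg(j,y_j(x),x)$.
\end{enumerate}
Here $\Mrg$ comes from Lemma~\ref{lem:merge}, for $\mu$ rows of length $L$,
output length $m$, and a sufficiently large $s=\poly(n)$ that is chosen last.
It needs min-entropy $O((\mu L)^4/\log^3n)=O(\log^9n)$.

\subsection{Analysis}

Fix $\X\in\cC_{n,n^c}$ with $\minH(\X)\ge K\log^9n$. Let $\cG\subseteq[R]$ be
its set of good indices, so that $|\cG|\ge R/2$.

\begin{lemma}\label{lem:bins}
With probability at least $1-\eps$, every bin contains an index from $\cG$.
\end{lemma}

\begin{proof}
\textbf{The test.}
An \emph{instance} for a key $u$ consists of sets $J\subseteq I\subseteq[R]$
with $|I|\le t$, an index $g\in J$, seeds $w=(w_i)_{i\in I}$, keys
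$(u_i)_{i\in J}$ with $u_g=u$, and a bin $z$. Put
\[
 A_J=\Pr\bigl[\sigma_i(\X)=w_i\text{ for all }i\in I,\ \
   \CB(\X,u_i,i)=z\text{ for all }i\in J\bigr],
\]
and define $A_{J\setminus g}$ in the same way. There are
$2^{O(\log^2n)}\le2^\lambda$ choices of $(I,J,g,w)$. By \eqref{eq:keys} and a
union bound, all but a fraction $2^{-3\lambda}\le\delta$ of keys satisfy
\begin{equation}\label{eq:tight}
 |A_J-pA_{J\setminus g}|\le\eta\qquad\text{for every instance.}
\end{equation}

The test $T(u)$ guesses an instance. Using Theorem~\ref{thm:count}(2), it
computes estimates $a_1$ of $A_J$ and $a_2$ of $pA_{J\setminus g}$ with
relative error $\delta/8$. (The number of strings that $\Post$ accepts is
hardwired.) It accepts if $|a_1-a_2|>\delta a_2/2+3\eta/2$. This is one
$\Sigma_2^{\mathrm P}$ query, and its size is bounded by a polynomial that does
not depend on $G$.

Writing $\Delta=|A_J-pA_{J\setminus g}|$, the estimate $|a_1-a_2|$ differs from
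$\Delta$ by at most $(\delta/8)(2pA_{J\setminus g}+\Delta)$. It follows that
$T$ rejects every key satisfying \eqref{eq:tight}, and that every rejected key
satisfies
\begin{equation}\label{eq:loose}
 |A_J-pA_{J\setminus g}|\le\delta\,pA_{J\setminus g}+2\eta
 \qquad\text{for every instance.}
\end{equation}
In particular, $B=\{\sigma:T(G(\sigma))=1\}$ has density at most $2\delta$.
For $i\in\cG$, each value of $\sigma_i(\X)$ has probability at most
$4\cdot2^{-\ell}$, so $\Pr[\sigma_i(\X)\in B]\le8\delta$.

\medskip\noindent\textbf{Joint probabilities.}
Fix a bin $z$. For $i\in\cG$, let $V_i$ be the event that
$\sigma_i(\X)\notin B$ \emph{and} $i$ is placed in $z$. Let $I\subseteq\cG$
have size $j\le t$. Fix seeds $w$ with no entry in $B$, and use the keys
$u_i=G(w_i)$. The test rejects all of them, so we can apply \eqref{eq:loose}
$j$ times, removing one index from $J$ at a time. Since $(1+\delta)p\le1$, this
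gives
\[
 (1-\delta)^jp^jA_\emptyset-2t\eta\ \le\ A_I\ \le\ (1+\delta)^jp^jA_\emptyset+2t\eta.
\]
Now sum over these $w$. The values $A_I$ add up to $\Pr[\bigcap_{i\in I}V_i]$.
The values $A_\emptyset$ add up to a number in $[1-8t\delta,1]$. The additive
errors total at most $2^\lambda\cdot2t\eta\le\delta p^t$. Therefore
\[
 \Bigl|\Pr\Bigl[\bigcap_{i\in I}V_i\Bigr]-p^j\Bigr|\le10t\delta\,p^j\le e^{-2\mu}p^j.
\]

\medskip\noindent\textbf{Inclusion--exclusion.}
Put $N=|\cG|$, so that $\mu/2\le Np\le\mu$. Since $t$ is even, the Bonferroni
inequalities give
\begin{align*}
 \Pr[\text{no $V_i$ occurs}]
 &\le\sum_{j=0}^{t}(-1)^j\binom Njp^j+e^{-2\mu}\sum_{j=0}^t\binom Njp^j\\
 &\le(1-p)^N+\binom Ntp^t+e^{-\mu}
 \ \le\ e^{-\mu/2}+(e/4)^{4\mu}+e^{-\mu}\ \le\ 3e^{-\mu/2}.
\end{align*}
In the second line, the terms with $j\le t-1$ are bounded by the Bonferroni
inequality for $N$ independent events of probability $p$. A union bound over
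the at most $R$ bins completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
For $j\in[\mu]$, let $E_j$ be the set of inputs for which $i_j$ is the first
index from $\cG$ in the chosen bin. These sets are disjoint, and by
Lemma~\ref{lem:bins} they cover all but $\eps$ of the probability. Those with
$\Pr[\X\in E_j]<\eps/\mu$ account for at most another $\eps$.

Fix any other $j$ and let $\X'=(\X\mid\X\in E_j)$. With $\cG$ hardwired,
membership in $E_j$ has a polynomial-size circuit. So for large $s$ we have
$\X'\in\cC_{n,s}$, and $y_1,\dots,y_\mu$ have circuits of size $s$. The
conditioning costs only $O(\log n)$ bits of min-entropy. For every $v$, again
for large $s$,
\[
 \Pr[y_j(\X')=v]\le\frac\mu\eps\sum_{i\in\cG}\Pr[h_i(\X)=v]
 \le\frac{4R\mu}{\eps}\,2^{-L}\le s\,2^{-L}.
\]
For large $K$, Lemma~\ref{lem:merge} now shows that the output on $\X'$ is
$(1/s)$-close to uniform. The total error is at most $2\eps+1/s\le n^{-c}$.
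\end{proof}

\end{document}
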